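\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{question}{Question}

\title{\bf Embedding partial Mendelsohn triple systems\\ and semisymmetric quasigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Mendelsohn analogue of Lindner's conjecture asserts that every partial Mendelsohn triple
system of order $u$ embeds in a Mendelsohn triple system of each admissible order $v\geq 2u+1$.
Embeddings have been known since 1987 for $v\geq 4u$. We prove the assertion for all $v>400$ and
for every index $\lambda$. We also show that every partial semisymmetric quasigroup of order $u$
embeds in a semisymmetric quasigroup of each order $v\geq 2u$ with $v>400$. Neither $2u+1$ nor
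$2u$ can be decreased. The proofs are elementary and rest on edge colourings of bipartite graphs.
\end{abstract}

\section{Introduction}

A \emph{cyclic triple} $(x,y,z)$ on three distinct points contains the ordered pairs $(x,y)$,
$(y,z)$ and $(z,x)$. A \emph{partial Mendelsohn triple system} of \emph{order} $u$ and
\emph{index} $\lambda$ consists of a set $U$ of $u$ points and a multiset $\mathcal{A}$ of cyclic
triples from $U$ in which no ordered pair occurs more than $\lambda$ times. It is a
\emph{Mendelsohn triple system} if every ordered pair of distinct points occurs exactly $\lambda$
times. The order $v$ of a Mendelsohn triple system must satisfy $\lambda v(v-1)\equiv 0\pmod 3$,
and we call such orders \emph{admissible}. Mendelsohn \cite{Me} showed that for $\lambda=1$ every
admissible order other than $6$ occurs; see \cite{CoRo} for further background. An
\emph{embedding} of $(U,\mathcal{A})$ is a Mendelsohn triple system $(V,\mathcal{B})$ of the same
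index with $U\subseteq V$ and $\mathcal{A}\subseteq\mathcal{B}$.

A quasigroup or partial quasigroup is \emph{semisymmetric} if $xy=z$ implies $yz=x$. Mendelsohn
triple systems of index $1$ are equivalent to idempotent semisymmetric quasigroups.

In 1960 Evans \cite{Ev} proved that a partial quasigroup of order $u$ embeds in a quasigroup of
each order at least $2u$. Optimal theorems of the same kind have since been obtained for
commutative quasigroups \cite{Cr}, idempotent quasigroups \cite{AnHiRo} and totally symmetric
quasigroups \cite{BrBu}. For Steiner triple systems the optimal bound $2u+1$ was conjectured by
Lindner and proved by Bryant and Horsley \cite{BrHo}, and for triple systems of even index see
\cite{HiRo,FeHi}. Less is known when the symmetry is cyclic. Hoffman and Lindner \cite{HoLi}
obtained the bound $2u+1$ when the system to be embedded is already a Mendelsohn triple system of
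index $1$. For partial semisymmetric quasigroups, Lindner and Cruse \cite{LiCr} constructed
embeddings of order about $6u$. For partial Mendelsohn triple systems, Rodger \cite{Ro} obtained
all admissible orders $v\geq 4u$. To our knowledge this has not been improved, and the analogue of
Lindner's conjecture has remained open.

We prove that analogue, for every index, for all but finitely many orders. We do the same for the
semisymmetric analogue of Evans' theorem.

\begin{theorem}\label{MTS}
Let $\lambda\geq 1$. Every partial Mendelsohn triple system of order $u$ and index $\lambda$ has
an embedding of each admissible order $v$ with $v\geq 2u+1$ and $v>400$.
\end{theorem}

\begin{theorem}\label{SS}
Every partial semisymmetric quasigroup of order $u$ embeds in a semisymmetric quasigroup of each
order $v$ with $v\geq 2u$ and $v>400$.
\end{theorem}

Both $2u+1$ and $2u$ are best possible, as we show in Section \ref{mainSection}. The number $400$
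comes from our estimates, and we do not settle the orders $v\leq 400$. For $u\geq 201$ this
restriction has no effect on either theorem.

Theorem \ref{MTS} is a special case of the following result on decompositions into directed
triangles. The terminology is explained in Section \ref{notationSection}.

\begin{theorem}\label{Decomp}
Let $v>400$ and let $G$ be a balanced spanning subdigraph of $\lambda K_v^*$ whose number of arcs
is divisible by $3$. If more than half of the vertices of $G$ have degree $\lambda(v-1)$, then $G$
has a triangle decomposition.
\end{theorem}

Keevash's general decomposition theorems apply to digraphs \cite{Ke}, but they need a
quasirandomness or regularity hypothesis and very large orders, and we do not use them. Our plan is
adapted from Horsley's work \cite{Ho} on partial Steiner triple systems with few triples, from
which we take three ideas. First, surplus new points are reassigned to the given system, so that
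only an extremal ratio of new to old points has to be treated. Second, the leave is thinned by
removing triangles, while a count records how many triples must lie among the new points. Third,
what remains of the leave is covered by means of an edge colouring whose colours are new points,
with a few new points given special treatment.

In \cite{Ho} the construction is then completed by repeatedly switching between pairs of new
points. This does not carry over directly, because cyclic triples containing both points of a pair
tie different switching paths together. We rearrange new points only within sets that span no
arcs, where all the switches can be made at once by the amalgamation method (see
\cite{Hi,HiRo,FeHi}). The new ingredient is a two-level partition of the new points which lets us
cover the arcs inside these sets, whatever the leave may be.

\section{Background and Notation}\label{notationSection}

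Our digraphs may have parallel arcs but have no loops. An arc $xy$ has \emph{tail} $x$ and
\emph{head} $y$, and $e(G)$ is the number of arcs of $G$. A digraph $G$ is \emph{balanced} if at
each vertex $x$ the indegree and outdegree are equal, and we then write $\deg_G(x)$ for their
common value. A \emph{triangle} $(x,y,z)$ has arcs $xy$, $yz$ and $zx$, and a \emph{digon} has arcs
$xy$ and $yx$. A \emph{triangle packing} of $G$ is a collection of arc-disjoint triangles in $G$,
and its \emph{leave} is the spanning subdigraph formed by the unused arcs. A packing that uses
every arc is a \emph{triangle decomposition}. Removing triangles or digons from a balanced digraph
leaves it balanced.

We write $\lambda K_V^*$, or $\lambda K_v^*$ if only $v=|V|$ matters, for the digraph on $V$ with
$\lambda$ arcs from each vertex to each other vertex. Partial Mendelsohn triple systems of index
$\lambda$ are the triangle packings of $\lambda K_V^*$. If $W$ is disjoint from $V(H)$, then
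$H\vee\lambda K_W^*$ is obtained from $H$ and $\lambda K_W^*$ by adding $\lambda$ arcs in each
direction between each vertex of $H$ and each vertex of $W$.

Fix $\lambda$. For a balanced subdigraph $H$ of $\lambda K_n^*$ with $n$ vertices and a positive
integer $m$, define
\begin{equation}\label{ttau}
t(x)=\lambda m-\deg_H(x),\qquad
3\tau=\lambda m(m-1)-\sum_{x\in V(H)}t(x)=e(H)-\lambda m(n-m+1).
\end{equation}
If a triangle decomposition of $H\vee\lambda K_m^*$ has no triangle inside $H$, then $t(x)$ of its
triangles consist of $x$ and two new vertices, and $\tau$ of them consist of three new vertices.

\begin{defn}
The pair $(H,m)$ is \emph{ready} if
\begin{itemize}
\item[(R1)] $m\geq 180$ and $n\leq m+26$;
\item[(R2)] $t(x)\geq 0$ for every $x\in V(H)$, and at most $44$ vertices have $t(x)\leq 5$; and
\item[(R3)] $\tau$ is a nonnegative integer, and either
\begin{itemize}
\item[(i)] $m\equiv 0\pmod 9$ and $3\tau\geq 2\lambda m$, or
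\item[(ii)] $m\equiv 0\pmod 6$, $\tau\leq 2\lambda m$ and $H$ has an isolated vertex.
\end{itemize}
\end{itemize}
\end{defn}

In a partial semisymmetric quasigroup, the triples $(x,y,xy)$ fall into orbits under cyclic shifts.
We call these orbits \emph{blocks}. For distinct $x,y,z$, the block $(x,x,x)$ fills the cell
$(x,x)$, the block $(x,x,y)$ fills that cell and the two cells of the digon on $\{x,y\}$, and the
block $(x,y,z)$ fills the three cells of a triangle. Conversely, blocks that fill each cell at most
once define a partial semisymmetric quasigroup, which is a quasigroup when every cell is filled.

\section{Preliminary Results}

We begin with a form of de Werra's theorem on equitable edge colourings \cite{We}.

\begin{lemma}[\cite{We}]\label{equitable}
Let $G$ be a digraph and let $c$ be a positive integer. The arcs of $G$ can be coloured with $c$
colours so that the numbers of arcs of any two colours differ by at most one among the arcs with
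any given tail, among the arcs with any given head, and among all arcs.
\end{lemma}

\begin{proof}
Form the bipartite multigraph with an edge $x^+y^-$ for each arc $xy$. Break each of its vertices
into vertices of degree $c$ and at most one vertex of smaller degree. By K\"onig's theorem
\cite{Ko}, the result has a proper edge colouring with $c$ colours. While two colour classes differ
in size by at least two, some component of their union is a path with more edges from the larger
class, and we interchange the two colours on that path. The final colouring is as required.
\end{proof}

To \emph{split} a vertex $a$ into $c$ vertices is to replace it by $c$ pairwise nonadjacent
vertices and, for each other vertex $x$, to share the arcs from $a$ to $x$ equally among them, and
likewise the arcs from $x$ to $a$. This is defined when $c$ divides all of these arc
multiplicities. The next lemma is the standard detachment step of the amalgamation method.

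\begin{lemma}\label{split}
If $G$ has a triangle decomposition and $G'$ is obtained from $G$ by splitting a vertex $a$ into
$a_1,\ldots,a_c$, then $G'$ has a triangle decomposition.
\end{lemma}

\begin{proof}
Form a digraph with one arc $xy$ for each triangle $(a,x,y)$ of the decomposition. The outdegree of
$x$ is the number of arcs of $G$ from $a$ to $x$, and its indegree is the number from $x$ to $a$.
Both are multiples of $c$, so in the colouring given by Lemma \ref{equitable} each colour occurs
equally often on the arcs leaving $x$, and equally often on the arcs entering $x$. Replace
$(a,x,y)$ by $(a_i,x,y)$ when the corresponding arc has colour $i$.
\end{proof}

We also need two simple observations.

\begin{lemma}\label{matrix}
Let $(\rho_1,\rho_2,\rho_3)$ and $(\sigma_1,\sigma_2,\sigma_3)$ be triples of nonnegative integers,
each with sum $t$, such that $\rho_i+\sigma_i\leq t$ for each $i$. Then some $3\times 3$
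nonnegative integer matrix with zero diagonal has row sums $\rho_i$ and column sums $\sigma_i$.
\end{lemma}

\begin{proof}
Form a bipartite graph with $\rho_i$ vertices of type $i$ on the left and $\sigma_i$ on the right,
joining vertices of different types. A set of left vertices containing two types has $t$
neighbours, and a nonempty set containing only type $i$ has $t-\sigma_i\geq\rho_i$ neighbours. By
Hall's theorem there is a perfect matching. Count its edges by type.
\end{proof}

\begin{lemma}\label{highDegree}
Let $L$ be a triangle-free balanced spanning subdigraph of $\lambda K_u^*$, let $0\leq c<u/2$, and
let $Y$ be the set of vertices of degree at least $\lambda(u-c)$. Then no arc joins two vertices of
$Y$, $|Y|\leq c$, and $e(L)\geq 2\lambda(u-c)|Y|$.
\end{lemma}

\begin{proof}
Each vertex of $Y$ has at least $u-c>u/2$ outneighbours and at least $u-c$ inneighbours. If $xy$
were an arc within $Y$, some outneighbour of $y$ would be an inneighbour of $x$, giving a triangle.
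Hence all neighbours of vertices in $Y$ lie outside $Y$, and both inequalities follow.
\end{proof}

\section{Construction}

The construction has two stages. In Lemma \ref{prepare} we use at most $13$ of the new points to
pass from a triangle-free leave to a ready pair. In Lemma \ref{finish} we show that every ready
pair gives a triangle decomposition. Cases (b) and (c) of Lemma \ref{prepare} are needed only for
Theorem \ref{SS} and for an example in Section \ref{mainSection}.

\begin{lemma}\label{prepare}
Let $U$ and $W$ be disjoint sets with $|U|=u\geq 200$ and $|W|=w=u+1+k$, and let $L$ be a
triangle-free balanced spanning subdigraph of $\lambda K_U^*$. Suppose that one of the following
holds.
\begin{itemize}
\item[\rm (a)] $k\in\{0,1\}$ and $e(L)+\lambda kw\equiv 0\pmod 3$.
\item[\rm (b)] $\lambda=1$ and $k=0$.
\item[\rm (c)] $\lambda=1$, $k=-1$ and $L$ has no isolated vertex.
\end{itemize}
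Then there are a set $Z\subseteq W$ and a triangle packing of $L\vee\lambda K_Z^*$ whose leave is
the arc-disjoint union of digraphs $H$ and $D$, where $V(H)=U\cup Z$ and $(H,w-|Z|)$ is ready. In
case {\rm (a)}, $D$ has no arcs. In case {\rm (b)}, $D$ consists of at most two vertex-disjoint
digons within $Z$. In case {\rm (c)}, $D$ consists of digons joining one vertex of $U$ to distinct
vertices of $Z$.
\end{lemma}

\begin{proof}
In case (a) let $f=0$. Otherwise choose $f\in\{0,2,4\}$ with $f\equiv e(L)\pmod 3$. Since $L$ is
balanced, $e(L)\neq 1$, and so $f\leq e(L)$.

Call $L$ \emph{dense} if $e(L)\geq 4\lambda u$ and \emph{sparse} otherwise. If $L$ is dense, choose
$r\in\{4,\ldots,12\}$ with $w-r\equiv 0\pmod 9$, and put $\delta=0$. If $L$ is sparse, choose
$r\in\{8,\ldots,13\}$ with $w-r\equiv 0\pmod 6$, let $x^*$ be a vertex of minimum degree in $L$,
and put $\delta=\deg_L(x^*)$, so that $\delta\leq e(L)/u<4\lambda$. Let $m=w-r$. Choose
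$Z_0\subseteq Z\subseteq W$ with $|Z|=r$ and $|Z_0|=f$, and let $F$ consist of $f/2$
vertex-disjoint digons on $Z_0$.

Let $Y$ be the set of vertices of degree at least $\lambda(u-26)$ in $L$. By Lemma
\ref{highDegree}, $Y$ spans no arc, and
\begin{equation}\label{Ybound}
|Y|\leq 26,\qquad e(L)\geq 2\lambda(u-26)|Y|.
\end{equation}

Divide the arcs of $L\vee\lambda K_Z^*$ that meet $Z$ into $\lambda$ \emph{layers}, each containing
one copy of each such arc. We colour some arcs of $L$ with pairs
$(z,h)\in Z\times\{1,\ldots,\lambda\}$, never giving the same colour to two arcs with a common head
or a common tail. This is done in three steps.

\smallskip\noindent
{\bf Step 1.} If $L$ is sparse, choose a set $C$ of $\delta$ colours $(z,h)$, all with
$z\notin Z_0$ and with at most four for each $h$. This is possible as $r-f\geq 4$ and
$\delta<4\lambda$. Give each colour in $C$ to one arc entering $x^*$ and one arc leaving $x^*$, so
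that all arcs at $x^*$ are coloured.

\smallskip\noindent
{\bf Step 2.} For each $z\in Z_0$, give the colour $(z,1)$ to one uncoloured arc. There are enough
arcs, because $e(L)\geq f$, and $e(L)\geq\delta u\geq 2\delta+4$ if $\delta\geq 1$.

\smallskip\noindent
{\bf Step 3.} For each $h$, choose a set $X_h$ of $r$ vertices of $U\setminus Y$, different from
$x^*$ if $L$ is sparse, that meet no arc with a colour of the form $(z,h)$. At most $43$ vertices
are excluded by these conditions. Now consider in turn each $y\in Y$ and each colour $(z,h)$. If no
arc leaving $y$ has this colour, give it to an uncoloured arc $yx$ such that $x\notin X_h$ and $x$
is not yet the head of an arc of this colour. Deal with the arcs entering $y$ in the same way. No
colour is ever used more than $2+2|Y|\leq 54$ times, so each choice must avoid at most
$\lambda r+\lambda r+54\lambda\leq 80\lambda<\deg_L(y)$ arcs. Hence these choices can be made.

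\smallskip
We now form the packing, taking the following triangles for each $h$. Their arcs that meet $Z$ are
taken from layer $h$.
\begin{itemize}
\item Take $(x,y,z)$ for each arc $xy$ of colour $(z,h)$.
\item If $L$ is sparse, the set $\{z\in Z:(z,h)\notin C\}$ has at least four elements, so there is
a directed cycle through all of them that uses no arc of $F$. Take $(x^*,z,z')$ for each arc $zz'$
of this cycle.
\item Consider the arcs of layer $h$ within $Z$ that are still unused and are not in $F$. By Lemma
\ref{equitable} they can be partitioned into $r-1$ possibly empty classes, each with distinct heads
and distinct tails. Assign the classes to distinct vertices of $X_h$, and take $(x,z,z')$ for each
arc $zz'$ in the class assigned to $x$.
\end{itemize}
In cases (a) and (b), let $D=F$. In case (c), let $x_0$ be the unassigned vertex of $X_1$, take
$(x_0,z,z')$ for each arc $zz'$ of $F$, and let $D$ consist of the digons joining $x_0$ to
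$Z\setminus Z_0$. By construction the triangles and $D$ are pairwise arc-disjoint. Let $H$ be the
digraph on $U\cup Z$ formed by all other arcs. It is balanced and has no arc within $Z$, and if $L$
is sparse then $x^*$ is isolated in $H$.

It remains to check that $(H,m)$ is ready. We have $m\geq 187$, and $n=u+r$ satisfies
$n-m=2r-1-k\leq 26$. So (R1) holds.

For $x\in U$ we have $\deg_H(x)\leq\deg_L(x)+\lambda r$, and hence
$t(x)\geq\lambda(u-26)-\deg_L(x)$. Thus $t(x)\geq 0$ if $x\notin Y$. Also, $t(x)\leq 5$ implies
$\deg_L(x)\geq\lambda(u-31)$, which holds for at most $31$ vertices by Lemma \ref{highDegree}. Each
$y\in Y$ lies in exactly $2\lambda r$ of the triangles, so
$\deg_H(y)=\deg_L(y)-\lambda r<\lambda m$ and $t(y)>0$.

For $z\in Z$, let $a(z)$ be the number of arcs with a colour of the form $(z,h)$. Of the
$\lambda u$ arcs from $z$ to $U$, the triangles use $a(z)+\lambda(r-1)$, except that they use one
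fewer if $z\in Z_0$ in case (b). The digraph $D$ uses one if $z\notin Z_0$ in case (c), and
otherwise none. Writing $k^+=\max(k,0)$, we obtain in all three cases
\[
t(z)=\begin{cases}\lambda k^++a(z)-1&\text{if }z\in Z_0,\\
\lambda k^++a(z)&\text{if }z\notin Z_0.\end{cases}
\]
This is nonnegative by Step 2. Since $31+r\leq 44$, (R2) holds.

Let $s$ be the number of arcs coloured in Steps 1 and 3. Then
$\sum_{z\in Z}t(z)=\lambda k^+r+s$, and so
\[
e(H)=e(L)-(s+f)+2\sum_{z\in Z}\deg_H(z)=e(L)-f-3s+2\lambda rm-2\lambda k^+r.
\]
As $n-m+1=2r-k$, equation \eqref{ttau} gives
\begin{equation}\label{budget}
3\tau=e(L)-f-3s+\kappa,\qquad\text{where}\quad
\kappa=\begin{cases}\lambda(w-3r)&\text{if }k=1,\\ 0&\text{if }k=0,\\ -m&\text{if }k=-1.
\end{cases}
\end{equation}
The hypothesis in (a), the choice of $f$ in (b) and (c), and the fact that $3$ divides $m$ show
that $\tau$ is an integer. By \eqref{Ybound},
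\[
3s\leq 6\delta+6\lambda r|Y|\leq 6\delta+\frac{39\,e(L)}{u-26}\leq 6\delta+\frac{e(L)}{4}.
\]

{\bf Case 1.} Suppose that $L$ is dense. Then $\delta=0$, so $3\tau\geq 3\lambda u-4+\kappa$. If
$k\geq 0$, then $\kappa\geq 0$ and $m\leq u-2$. If $k=-1$, then $\lambda=1$, $\kappa=-m$ and
$m\leq u-4$. Either way $3\tau\geq 2\lambda m$, and (R3)(i) holds.

{\bf Case 2.} Suppose that $L$ is sparse. Then $3\tau\leq 4\lambda u+\lambda m\leq 6\lambda m$, so
for (R3)(ii) we need only show that $\tau\geq 0$. Since $\delta\leq e(L)/200$, we have
$3s\leq 0.28\,e(L)$.

First let $k\geq 0$. If $s=0$, then $3\tau\geq e(L)-f\geq 0$. If $s>0$, then $\delta\geq 1$ or
$Y\neq\emptyset$, so $e(L)\geq u$ and $3\tau\geq 0.72u-4>0$.

Now let $k=-1$, so that $\delta\geq 1$ and $m=u-r\leq u-8$. If $e(L)\geq 3u/2$, then
$3\tau\geq 1.08u-4-m>0$. Otherwise $\delta=1$, and $Y=\emptyset$ by \eqref{Ybound}, so $s=2$. Then
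\eqref{budget} gives $3\tau\geq u-4-6-m=r-10\geq -2$. As $\tau$ is an integer, $\tau\geq 0$.
\end{proof}

In the second stage the new points are divided into three equal \emph{groups}, and each group is
divided into \emph{cells} of size $2$ or $3$. Arcs within a cell are covered directly. Arcs between
cells of the same group are covered using old points with many arcs to spare, and using triangles
inside the group. No remaining triangle meets a group twice, so the rest of the problem can be
solved with each group contracted to a single vertex.

\begin{lemma}\label{finish}
If $(H,m)$ is ready, then $H\vee\lambda K_m^*$ has a triangle decomposition.
\end{lemma}

\begin{proof}
If (R3)(i) holds, let $b=3$ and $S=V(H)$. Otherwise let $b=2$ and $S=V(H)\setminus\{x^*\}$, where
$x^*$ is isolated in $H$. Write $m=3g$ and $g=b\nu$. Then $g\geq 60$ and $n\leq 3g+26$. Call
$x\in S$ \emph{light} if $t(x)\leq 5$ and \emph{heavy} otherwise.

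\smallskip\noindent
{\bf Step 1: reserving arcs for use inside the groups.}
If $b=3$, let $\ell$ be the largest integer with $0\leq\ell\leq 3\lambda$ for which
\[
\tau'=\tau-6\lambda\nu-3\ell\nu(\nu-1)
\]
is nonnegative. It exists by (R3)(i). If $b=2$, let $\ell=0$ and $\tau'=\tau$. Put
$Q=(\lambda b^2-3\ell)(\nu-1)$. Using \eqref{ttau}, and $t(x^*)=\lambda m$ when $b=2$, we find in
both cases that
\begin{equation}\label{mass}
\sum_{x\in S}t(x)-3\nu Q=6\lambda g^2-3\tau'.
\end{equation}

We claim that there are nonnegative integers $q(x)$, for $x\in S$, with sum $Q$, such that $q(x)=0$
for light $x$ and $t(x)-3\nu q(x)\geq 6$ for heavy $x$. This is trivial if $Q=0$, so suppose that
$Q>0$. The largest permitted value of $q(x)$ is
\[
\max\left(0,\left\lfloor\frac{t(x)-6}{3\nu}\right\rfloor\right)\geq\frac{t(x)-3\nu-5}{3\nu}.
\]
By \eqref{mass} it therefore suffices to show that $n(3\nu+5)\leq 6\lambda g^2-3\tau'$. If $b=3$,
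then $\ell<3\lambda$, so the maximality of $\ell$ gives $3\tau'<9\nu^2=g^2$, while
$n(3\nu+5)\leq(3g+26)(g+5)\leq 5g^2$. If $b=2$, then $3\tau'\leq 18\lambda g$, while
$n(3\nu+5)\leq(3g+26)(\frac{3g}{2}+5)\leq 6g^2-18g$. This proves the claim. Put
$t'(x)=t(x)-3\nu q(x)$.

\smallskip\noindent
{\bf Step 2: colouring $H$.}
We colour the arcs of $H$ with the elements of $\mathbb{Z}_3$. Let $p_1,\ldots,p_c$ be the vertices
with $t(p_j)=1$, so that $c\leq 44$. For each $j$, select two arcs from $p_j$ to heavy vertices and
two arcs from heavy vertices to $p_j$, in such a way that each heavy vertex is the head of at most
one selected arc and the tail of at most one. This can be done greedily, because $p_j$ has at least
$m-1\geq 179$ outneighbours and at least $179$ inneighbours, and each choice must avoid at most
$44+88$ of them. Colour the selected arcs entering $p_j$ with $j+1$ and $j+2$, and those leaving
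$p_j$ with $j$ and $j+2$. Among the selected arcs, the three colour totals differ by at most one.

Colour all other arcs by Lemma \ref{equitable}. Their colour totals also differ by at most one, and
$e(H)\equiv 0\pmod 3$ by \eqref{ttau}. So, after permuting the colours on the unselected arcs, we
may assume that each colour occurs exactly $e(H)/3$ times in $H$.

Let $d_i^-(x)$ and $d_i^+(x)$ be the numbers of arcs of colour $i$ entering and leaving $x$, and put
\[
\rho_i(x)=\lambda g-\nu q(x)-d_i^-(x),\qquad \sigma_i(x)=\lambda g-\nu q(x)-d_i^+(x).
\]
Then $\sum_i\rho_i(x)=\sum_i\sigma_i(x)=t'(x)$. We claim that, for all $x\in S$ and
$i,i'\in\mathbb{Z}_3$,
\begin{equation}\label{margins}
\rho_i(x),\sigma_i(x)\geq 0,\qquad \rho_i(x)+\sigma_i(x)\leq t'(x),\qquad
|\rho_i(x)-\sigma_{i'}(x)|\leq 2.
\end{equation}
There are three possibilities for $x$.
\begin{itemize}
\item If $x=p_j$, the unselected arcs at $x$ have each colour $\lambda g-1$ times in each direction.
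So $\rho_j(x)=\sigma_{j+1}(x)=1$ and the other four values are $0$.
\item If $x$ is any other light vertex, it meets no selected arc. So all six values lie in
$\{\lfloor t'(x)/3\rfloor,\lceil t'(x)/3\rceil\}$, and $t'(x)\in\{0,2,3,4,5\}$.
\item If $x$ is heavy, it meets at most one selected arc in each direction, so each $d_i^{\pm}(x)$
lies between $\frac13\deg_H(x)-1$ and $\frac13\deg_H(x)+\frac43$. Hence all six values lie between
$\frac13t'(x)-\frac43$ and $\frac13t'(x)+1$, and $t'(x)\geq 6$.
\end{itemize}
In each case \eqref{margins} follows.

\smallskip\noindent
{\bf Step 3: the contracted problem.}
By Lemma \ref{matrix}, for each $x\in S$ there is a nonnegative integer matrix $N^x$, indexed by
$\mathbb{Z}_3\times\mathbb{Z}_3$, with zero diagonal, row sums $\rho_i(x)$ and column sums
$\sigma_i(x)$. Let $N=\sum_{x\in S}N^x$. The colour classes have equal size, so all row and column
sums of $N$ are equal, and by \eqref{mass} they equal $2\lambda g^2-\tau'$. As $N$ has zero
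diagonal, it follows that its three entries $N_{i,i+1}$ have a common value $A$, that its three
entries $N_{i+1,i}$ have a common value $B$, and that
\[
A+B=2\lambda g^2-\tau'\leq 2\lambda g^2.
\]

Choose the matrices $N^x$ so that $|A-B|$ is as small as possible. We claim that
$A,B\leq\lambda g^2$. By symmetry it is enough to consider $A$, so suppose that $A>\lambda g^2$.
Then $A-B\geq 2$. If the three entries $N^x_{i,i+1}$ were all positive for some $x$, we could
decrease each of them by $1$ and increase each $N^x_{i+1,i}$ by $1$. This would preserve the row
and column sums and reduce $|A-B|$. So for each $x$ there is an $i$ with $N^x_{i,i+1}=0$. Then
$N^x_{i,i+2}=\rho_i(x)$ and $N^x_{i+2,i+1}=\sigma_{i+1}(x)$, and \eqref{margins} gives
\[
N^x_{i+1,i+2}=\sigma_{i+2}(x)-\rho_i(x)\leq 2,\qquad
N^x_{i+2,i}=\rho_{i+2}(x)-\sigma_{i+1}(x)\leq 2.
\]
Summing over $x$, we get $3A\leq 4n<3g^2$, a contradiction.

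Let $G_0$ be the digraph on $S\cup\{a_0,a_1,a_2\}$ consisting of the arcs of $H$, together with
$\lambda g-\nu q(x)=\nu(\lambda b-q(x))$ arcs in each direction between each $x\in S$ and each
$a_i$, and $\lambda g^2=\lambda b^2\nu^2$ arcs in each direction between any two of $a_0,a_1,a_2$.
By the definitions of $\rho_i$, $\sigma_i$, $A$ and $B$, the following triangles decompose $G_0$:
\begin{itemize}
\item $(x,y,a_i)$ for each arc $xy$ of $H$ of colour $i$;
\item $N^x_{i,i'}$ copies of $(x,a_i,a_{i'})$ for each $x\in S$ and all $i\neq i'$;
\item $\lambda g^2-A$ copies of $(a_0,a_1,a_2)$ and $\lambda g^2-B$ copies of $(a_2,a_1,a_0)$.
\end{itemize}

\smallskip\noindent
{\bf Step 4: splitting.}
Split each $a_i$ in turn into $\nu$ vertices $a_{i,j}$, where $j\in\mathbb{Z}_\nu$. By Lemma
\ref{split}, the resulting digraph has a triangle decomposition. In each direction it has
$\lambda b-q(x)$ arcs between $x$ and $a_{i,j}$, and $\lambda b^2$ arcs between $a_{i,j}$ and
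$a_{i',j'}$ when $i\neq i'$. We enlarge it by adding two families of triangles.

First, take an idempotent quasigroup $(\mathbb{Z}_\nu,\circ)$, which exists since $\nu\neq 2$. The
triangles $(j,j',j\circ j')$ with $j\neq j'$ decompose $3K_\nu^*$. For each $i$, add $\ell$ copies
of this decomposition on $\{a_{i,j}:j\in\mathbb{Z}_\nu\}$.

Second, make a list in which each nonzero element of $\mathbb{Z}_\nu$ appears $\lambda b^2-3\ell$
times. The list has $Q$ entries, so we can distribute them by giving $q(x)$ entries to each
$x\in S$. For each entry $d$ given to $x$, add the triangles $(x,a_{i,j},a_{i,j+d})$ for all $i$
and $j$. Each entry adds one arc in each direction between $x$ and each $a_{i,j}$.

We now have a triangle decomposition of the digraph that consists of the arcs of $H$, together with
$\lambda b$ arcs in each direction between each $x\in S$ and each $a_{i,j}$, and $\lambda b^2$ arcs
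in each direction between any two of the vertices $a_{i,j}$. Split each $a_{i,j}$ in turn into a
cell of $b$ vertices. By Lemma \ref{split} we obtain a triangle packing of $H\vee\lambda K_m^*$
that uses every arc except those within a cell and, when $b=2$, those meeting $x^*$. If $b=3$, add
$\lambda$ copies of each of the two triangles on each cell. If $b=2$, add $\lambda$ copies of each
of $(x^*,y,z)$ and $(x^*,z,y)$ for each cell $\{y,z\}$. This completes the decomposition.
\end{proof}

The two stages fit together as follows.

\begin{lemma}\label{single}
Under the hypotheses of Lemma \ref{prepare}, $L\vee\lambda K_W^*$ has a triangle packing whose
unused arcs form a digraph $D$ as described in that lemma.
\end{lemma}

\begin{proof}
The packing from Lemma \ref{prepare} leaves exactly the arcs of $D$ and of
$H\vee\lambda K^*_{W\setminus Z}$. The latter digraph has a triangle decomposition by Lemma
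\ref{finish}.
\end{proof}

\section{Main Results}\label{mainSection}

Each theorem now follows by choosing the division into old and new points so that Lemma
\ref{single} applies.

\begin{proof}[Proof of Theorem \ref{Decomp}]
Let $W$ be a set of $w=\lfloor v/2\rfloor+1$ vertices of degree $\lambda(v-1)$, and let $U$ be the
set of the other $u=v-w$ vertices. Then $u\geq 200$ and $w=u+1+k$ with $k\in\{0,1\}$. The
subdigraph of $G$ induced by $U$ is balanced. Take a maximal triangle packing of it, with leave
$L$. Then $L$ is triangle-free and balanced, and
\[
0\equiv e(G)\equiv e(L)+2\lambda uw+\lambda w(w-1)\equiv e(L)+\lambda kw\pmod 3.
\]
Case (a) of Lemma \ref{single} gives a triangle decomposition of $L\vee\lambda K_W^*$, and this
extends the packing to a decomposition of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MTS}]
Let $G$ be obtained from $\lambda K_v^*$ by deleting the triangles of the given partial system. It
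is balanced, $e(G)\equiv\lambda v(v-1)\equiv 0\pmod 3$, and at least $v-u>v/2$ of its vertices have
degree $\lambda(v-1)$. Apply Theorem \ref{Decomp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SS}]
By adding elements we may assume that the partial quasigroup is on a set $U$ of size
$u=\lfloor v/2\rfloor\geq 200$. By adding blocks we may assume that it is maximal on $U$. Then
every diagonal cell is filled, and the empty cells form a triangle-free balanced subdigraph $L$ of
$K_U^*$. Let $W$ be a set of $v-u$ new elements. In each case below we add blocks that fill all the
remaining off-diagonal cells, and no cell twice. The quasigroup is then completed by adding
$(z,z,z)$ for each $z\in W$ whose diagonal cell is still empty.

{\bf Case 1.} Suppose that $v$ is odd. Add the triangles given by case (b) of Lemma \ref{single}.
For each digon of $D$, with vertices $z$ and $z'$ say, add the block $(z,z,z')$.

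{\bf Case 2.} Suppose that $v$ is even and $L$ has no isolated vertex. Add the triangles given by
case (c) of Lemma \ref{single}. For each digon of $D$, joining $x_0\in U$ to $z\in W$ say, add the
block $(z,z,x_0)$.

{\bf Case 3.} Suppose that $v$ is even and $L$ has an isolated vertex $x_0$. Here $u\geq 201$ and
$|W|=u$, so case (b) of Lemma \ref{single} applies to $L-x_0$. Add the resulting triangles. For
each arc $zz'$ of $D$, add $(x_0,z,z')$. For each $z\in W$ that lies in no digon of $D$, add
$(z,z,x_0)$.
\end{proof}

It remains to justify our claims of sharpness. The following count is well known.

\begin{lemma}\label{noEmbed}
Let $L$ be a triangle-free spanning subdigraph of $\lambda K_u^*$ with $e(L)<\lambda u$. If
$1\leq w\leq u$, then $L\vee\lambda K_w^*$ has no triangle decomposition.
\end{lemma}

\begin{proof}
In a decomposition, each triangle meeting $V(L)$ would use two of the $2\lambda uw$ arcs between
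old and new vertices, and one other arc. So $\lambda uw\leq e(L)+\lambda w(w-1)$, which gives
$e(L)\geq\lambda w(u+1-w)\geq\lambda u$.
\end{proof}

Taking $L$ to have no arcs shows that a Mendelsohn triple system of order $u$ has no embedding of
order $v$ with $u<v\leq 2u$. It also shows that ``more than half'' cannot be replaced by ``at least
half'' in Theorem \ref{Decomp}. A proper subquasigroup contains at most half of the elements of a
quasigroup, so the semisymmetric quasigroup given by $xy=-x-y$ on $\mathbb{Z}_u$ shows that $2u$
cannot be lowered in Theorem \ref{SS}.

There are also partial systems with no embedding at all of order less than $2u+1$. Let $u>400$ with
$u\equiv 5\pmod 6$, and apply case (b) of Lemma \ref{single} to the leave of a maximal triangle
packing of $K^*_{(u-1)/2}$. Since $u(u-1)\equiv 2\pmod 3$, we obtain a partial Mendelsohn triple
system of order $u$ and index $1$ whose leave has just the two arcs of a digon. It cannot be
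completed, and by Lemma \ref{noEmbed} it has no embedding of any order from $u+1$ to $2u$.

Our argument needs enough points to absorb the residue of $w$ modulo $6$ or $9$, and the small
orders seem to call for a different approach.

\begin{question}
Do Theorems \ref{MTS} and \ref{SS} hold for $v\leq 400$, apart from the case $(v,\lambda)=(6,1)$ of
Theorem \ref{MTS}?
\end{question}

\end{document}
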